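# The exponential rate in the converse sum-of-squares Lyapunov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a polynomial vector field of degree $q$ on $\mathbb R^n$ is exponentially stable on a ball, with overshoot $K$ and Lipschitz-to-decay ratio $\chi$. We show that it has a sum-of-squares (SOS) Lyapunov function of degree $nK^{\chi}(2qK\chi)^{O(1)}$. The decrease condition has an SOS certificate with the same exponential rate. The bound on the Lyapunov function uses $q$ only through a regularity parameter, and when that parameter is fixed, $nK^\chi$ is optimal up to a power of $\chi$. We also prove exponential lower bounds for planar fields of degree nine and for quadratic fields in fixed dimension. Finally, we reduce the exponent in the dimension-free bound of Peet and Papachristodoulou from order $\chi^2$ to the optimal order $\chi$.

## 1. Setting and results

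Let $f$ be a polynomial vector field of degree at most $q$ on $\mathbb R^n$, $n\ge2$, with $f(0)=0$ and flow $\phi_t$. Write $\dot V=\nabla V\cdot f$, and let $B_r$ be the closed Euclidean ball of radius $r$.

Suppose $\|Df\|\le L$ on $B_r$ and $|\phi_tx|\le Ke^{-\lambda t}|x|$ for $x\in M\subset B_r$. Put $\chi=L/\lambda\geq 1$. Replacing $f$ by $f(rx)/(rL)$ preserves degrees, so we assume throughout that

$$\|Df\|\le1\ \text{ on }B_1,\qquad |\phi_tx|\le Ke^{-t/\chi}|x|\quad(x\in M\subset B_1,\ t\ge0).\tag{1}$$

An *SOS Lyapunov function* is a polynomial $V$ such that

$$V(0)=0,\qquad V-|x|^2\text{ is SOS},\qquad \dot V\le-|x|^2\ \text{ on }M .$$

Such a $V$ satisfies $|x|^2\le V\le\beta|x|^2$ on $B_1$ for some $\beta$, so it has all the properties required in [1].

### Previous results

**Peet and Papachristodoulou [1]** measure $L$ on $B_{4Kr}$ and obtain the degree bound $2q^{Nk-1}$. Put $\tau_0=\chi\log(\sqrt2K)$. Their conditions require, for some $d<1/2$, that $Nd>\tau_0$ and $e^{(N-1)d}d^k<1$. This forces $Nk\ge e\tau_0(\tau_0-\frac12)$, so the exponent is at least quadratic in $\chi$.

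**Zhao, Zhao and Gan [2]** have the best results known to me. They assume (1) with $M=B_1$.

- They prove the upper bound $\exp(C_{n,q,K}(1+\chi))$. The exponential factor in their proof is $(2K)^{6m\chi}$, where $m\ge1$ depends on $n$, $q$ and $K$.
- For $K>1$ they prove the lower bound $\exp(c_K\chi)$ when $n\ge8,\ q\ge103$, or when $n\ge102,\ q\ge9$.

Neither paper gives an SOS certificate for the inequality on $\dot V$, which a semidefinite program needs. This limitation is pointed out in [2] and [3]. Putinar's theorem does not apply directly, because $\dot V(0)=0$.

### New results

For $\mu\ge1$, call $f$ *$\mu$-regular* if

$$\|Df(x)-Df(0)\|\le\mu|x|\quad(|x|\le1),\qquad \|Df(x)\|\le e^{\mu(|x|-1)}\quad(1\le|x|\le2).$$

Every field of degree at most $q$ satisfying (1) is $q^2$-regular (Section 2). So one may always take $\mu=q^2$ below.

**Theorem 1 (upper bound and certificate).** There is an absolute constant $C$ with the following property. Let $f$ be $\mu$-regular and satisfy (1), where $M$ contains a neighbourhood of $0$. Then $f$ has an SOS Lyapunov function with

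$$\deg V\le n\,(2\mu K\chi)^C\,K^{\chi}.$$

If $M=B_1$, then moreover

$$-\dot V-|x|^2=s_0+(1-|x|^2)s_1$$

with SOS polynomials $s_0,s_1$ of degree at most $n^2q\,(2\mu K\chi)^CK^\chi$.

Thus $(2K)^{6m\chi}$ improves to $K^\chi$, and $n$ and $q$ no longer appear in the exponent.

The next two theorems apply to every polynomial with $\dot V<0$ on $B_1\setminus\{0\}$. We call such a polynomial *decreasing*. No positivity or conditioning is assumed.

**Theorem 2 (sharpness).** There are absolute constants $c,C>0$ with the following property. If $n\ge2$, $\chi\ge8$ and $\chi\log K\ge C$, there is an $8$-regular polynomial field satisfying (1) with $M=B_1$ for which every decreasing polynomial has

$$\deg V\ge \frac{c\,nK^\chi}{(\chi\log K)^2}.$$

This field also satisfies $\|Df\|\le 1$ on $B_{4K}$.

Fix $K>1$ and $\mu\ge8$, and let $D$ be the worst-case minimum degree over $\mu$-regular polynomial fields satisfying (1) on $B_1$. Theorems 1 and 2 give, as $\chi\to\infty$ and uniformly in $n\geq2$,

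$$\boxed{\ \log D=\log n+\chi\log K+O(\log\chi).\ }$$

The fields in Theorem 2 have unbounded degree. For fixed degree we prove the following.

**Theorem 3 (planar fields and quadratic fields).** Let $K>1$, and suppose that

- (a) $n\ge2$ and $q\ge9$, or
- (b) $n\ge54$ and $q\ge2$.

For every $\chi\ge\chi_0$, some field of degree at most $q$ satisfies (1) with $M=B_1$ and has no decreasing polynomial of degree below $K^{c\chi}$. The constants $c,\chi_0>0$ depend only on $K$, and are absolute for $K\ge2$. In case (a) the decay estimate holds on all of $\mathbb R^n$, and $B_1$ is forward invariant.

Case (a) contains both classes of [2]. The values $n=2$ in (a) and $q=2$ in (b) are minimal, since scalar and linear systems have quadratic Lyapunov functions.

**Theorem 4 (dimension-free bound).** Assume (1) for an arbitrary set $M\subset B_1$, and assume $\|Df\|\le1$ on $B_{2K}$. Then $f$ has an SOS Lyapunov function with

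$$\deg V\le 2q^{\,3\chi\log K+\log(K^2\chi)+9}.$$

These hypotheses follow from those of [1]. For fixed $K$, the examples in Theorem 3 have bounded coefficients, and hence bounded Lipschitz constants on $B_{2K}$. So an exponent of order $\chi$ is optimal for every fixed $q\ge2$ and $K>1$.

I do not determine the exact exponential rate when $n$ and $q$ are both fixed. The lower bound also remains open when $n\le53$ and $q\le8$ simultaneously.

## 2. Polynomial tools

Let $v$ be a univariate polynomial of degree at most $d$ with $|v|\le1$ on $[-1,1]$. The classical inequalities of Markov and Chebyshev give

$$|v'|\le d^2\ \text{ on }[-1,1],\qquad |v(\pm(1+t))|\le\cosh(d\sqrt{2t})\le e^{d^2t}\quad(t\ge0).\tag{2}$$

Applying (2) to $t\mapsto a^TDf(te)a'$, for unit vectors $a,a',e$, shows that $f$ is $q^2$-regular.

An integral of squares of polynomials of bounded degree is SOS, because it has a positive semidefinite Gram matrix. We use this without further comment.

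The following kernel goes back to Newman and Shapiro [4]. Integrals over spheres use the uniform probability measure.

**Lemma 5.** For $0<h\le1$ there is a polynomial $p$ of degree at most $6n/h$ such that, for all $\xi\in S^n$,

$$\int p(\xi\cdot\eta)^2\,d\eta=1,\qquad\int p(\xi\cdot\eta)^2|\xi-\eta|\,d\eta\le h.$$

*Proof.* Put $\nu=(n-1)/2$. The orthonormal Gegenbauer polynomials for the distribution of $t=\xi\cdot\eta$ satisfy $tp_j=a_{j+1}p_{j+1}+a_jp_{j-1}$, where $a_j>0$ and

$$4a_j^2=1-\frac{\nu(\nu-1)}{(j+\nu)(j+\nu-1)}.$$

Hence $2a_j\ge1-\nu^2/j^2$. Let $m=\lceil2n/h\rceil$, and let $p$ be the $L^2$-normalization of $\sum_{i=1}^{m-1}\sin(\pi i/m)\,p_{m+i}$. The recurrence gives $\int tp^2\ge(1-\nu^2/m^2)\cos(\pi/m)$. Since $|\xi-\eta|^2=2-2t$,

$$\int p^2|\xi-\eta|^2\le\frac{2\nu^2+\pi^2}{m^2}\le\frac{4n^2}{m^2}\le h^2 .$$

Now apply Cauchy–Schwarz. ∎

The next lemma uses the kernel-inversion method of Fang and Fawzi [5]. We need a bound linear in the degree of $H$, which Bernstein's inequality supplies.

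**Lemma 6.** Let $H$ be a symmetric $n\times n$ polynomial matrix of degree at most $m$, where $m\geq1$. Suppose $I\preceq H\preceq BI$ on $B_1$. Then $x^THx=s_0+(1-|x|^2)s_1$, with $s_0,s_1$ SOS of degree at most $48nmB+2$.

*Proof.* Regard $H$ as a function of $\xi=(\xi_0,x)\in S^n$. Let $\mathcal P$ be the space of symmetric polynomial matrices of degree at most $m$ on $S^n$, normed by the supremum of the operator norm. Take $p$ from Lemma 5 with $h=1/(4mB)$, and set

$$\mathcal KG(\xi)=\int p(\xi\cdot\eta)^2G(\eta)\,d\eta .$$

By the Funk–Hecke formula, $\mathcal K$ acts as a scalar on each space of spherical harmonics, so it preserves $\mathcal P$. Bernstein's inequality on great circles gives

$$\|G(\xi)-G(\eta)\|\le\tfrac\pi2m\|G\|\,|\xi-\eta|\qquad(G\in\mathcal P).$$

Thus $\|\mathcal K-\mathrm{id}\|\le1/(2B)$. By the Neumann series, $G=\mathcal K^{-1}H$ satisfies $\|G-H\|\le1$, so $G\succeq0$. On the sphere,

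$$x^TH(x)x=\int p(\xi\cdot\eta)^2\,x^TG(\eta)x\,d\eta .$$

The right side is SOS in $\xi$, of degree at most $48nmB+2$. Using $\xi_0^2=1-|x|^2$, write each square as $(a(x)+\xi_0a'(x))^2$. Averaging over the two signs of $\xi_0$ turns it into $a^2+(1-|x|^2)a'^2$. The resulting polynomial identity holds on $B_1$, and hence everywhere. ∎

## 3. Proof of Theorem 1

We first build a Lipschitz Lyapunov function and then smooth it with the kernel of Lemma 5. Only the derivative along $f$ has to be approximated, not the whole gradient. This costs a single power of the Lipschitz constant of the flow.

Put

$$b=K^2\chi,\qquad\sigma=\frac1{2\mu b},\qquad s=\frac\sigma{2b},\qquad T=\chi\log K+1\le b.$$

The symbol $\mathsf p$ denotes a number $(2\mu b)^C$, where $C$ is absolute and may change between occurrences. Call a function on $B_3$ *tame* if it is bounded by $\mathsf p$ and has Lipschitz constant at most $\mathsf pK^\chi$. The sum and product of two tame functions are tame. If $z\ge0$ is tame, so are $(1+z)^{\pm1/2}$.

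**Step 1: the origin.** Let $A(x)=\int_0^1Df(tx)\,dt$, so that $f(x)=A(x)x$. Put $A_0=A(0)$. Since $M$ is a neighbourhood of $0$, (1) gives $\|e^{tA_0}\|\le Ke^{-t/\chi}$. Also $|e^{tA_0}x|\ge e^{-t}|x|$. Therefore $P=2\int_0^\infty e^{tA_0^T}e^{tA_0}dt$ satisfies

$$I\preceq P\preceq bI,\qquad PA_0+A_0^TP=-2I.$$

Let $Q=x^TPx$ and $R(x)=PA(x)+A(x)^TP$, so that $\dot Q=x^TRx$. On $B_1$ we have $\|R\|\le2b$ and $\|R+2I\|\le b\mu|x|$. In particular $R\preceq-I$ on $B_\sigma$. Since $bs^2\le\sigma^2/4$, trajectories starting in $B_s$ remain in $B_{\sigma/2}$.

**Step 2: a truncated Massera integral.** This step modifies the classical integral construction [6]. Let $F$ be $f$ composed with the nearest-point projection onto $B_{1+\sigma}$. By regularity, $F$ is globally Lipschitz with constant $e^{\mu\sigma}\le1+1/b$. Its flow $\psi_t$ is therefore $e^2K^\chi$-Lipschitz for $0\le t\le T$.

Choose a $(2/\sigma)$-Lipschitz function $\zeta:\mathbb R^n\to[0,1]$ that equals $1$ on $\Omega=\{|x|<1+\sigma/2\}$ and vanishes outside $B_{1+\sigma}$. Define

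$$m_t(x)=\Big(\min\{|\psi_tx|^2,4\}-\frac{\sigma^2}2\Big)_+\,\min_{0\le t'\le t}\zeta(\psi_{t'}x),$$

$$w=\int_0^Tm_t\,dt,\qquad g=m_T-m_0 .$$

Both $w$ and $g$ are tame and vanish on $B_s$. For $x\in\Omega$ and small $t'>0$ we have $m_t(\psi_{t'}x)=m_{t+t'}(x)$. Hence $\nabla w\cdot F=g$ almost everywhere in $\Omega$.

Let $x\in M$. If $m_T(x)\neq0$, then $\psi_tx=\phi_tx$ on $[0,T]$. So in all cases

$$m_T(x)\le(e^{-2/\chi}|x|^2-\sigma^2/2)_+,\qquad m_0(x)=(|x|^2-\sigma^2/2)_+.$$

Thus $g(x)\le0$. If also $|x|\ge\sigma$, then

$$g(x)\le-\min\{1-e^{-2/\chi},\tfrac12\}|x|^2\le-|x|^2/(2b).$$

With $\Gamma=6b^2$, Step 1 now gives

$$\dot Q+\Gamma g\le-|x|^2\quad\text{on }M.\tag{3}$$

**Step 3: a matrix inequality.** Put $\tilde Q=\max\{Q,s^2\}$ and

$$u=\Big(1+\frac{\Gamma w}{\tilde Q}\Big)^{1/2},\qquad u_1=\frac\Gamma{2u}\Big(\frac g{\tilde Q}-\frac{w\,\nabla Q\cdot F}{\tilde Q^2}\Big).$$

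These functions are tame. On $B_s$ we have $u=1$ and $u_1=0$, while $\tilde Q=Q$ outside $B_s$. It follows that $\nabla u\cdot F=u_1$ almost everywhere in $\Omega$, and that

$$u^2\dot Q+2uu_1Q=\dot Q+\Gamma g\quad\text{on }B_1.$$

Let $S_0=-(u^2R+2uu_1P)$ and $B=\sup_{B_1}\|S_0\|\le\mathsf p$. Set $N=(2B^2+B+1)/s^2\le\mathsf p$. We claim that

$$S_0+N(|x|^2I-xx^T)\succeq\tfrac12I\quad\text{on }M.\tag{4}$$

On $B_s$ this holds because $S_0=-R\succeq I$. For $x\in M\setminus B_s$, write a vector as $z=\alpha x/|x|+z'$ with $z'\perp x$. By (3), the quadratic form in (4) at $z$ is at least

$$\alpha^2-2B|\alpha||z'|+(Ns^2-B)|z'|^2\ge\tfrac12|z|^2 .$$

**Step 4: smoothing.** Take $p$ from Lemma 5, with $h$ to be chosen. For $x\in B_1$ let $\xi=(\xi_0,x)$, where $\xi_0=\sqrt{9-|x|^2}\geq 2$. Let $\eta=(\eta_0,y)$ be a random point on the sphere of radius $3$ with density $p(\xi\cdot\eta/9)^2$. Then $\mathbb E|\xi-\eta|\le3h$. Define

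$$U(x)=\mathbb E\,u(y).$$

This is a polynomial in $\xi$ that is even in $\xi_0$. It is therefore a polynomial in $x$, of degree at most $12n/h$.

The averaging commutes with rotations. Differentiate along the rotation in the $(0,i)$ coordinate plane, for each $i$. Dominated convergence applies because $u$ is Lipschitz, and gives $\xi_0\nabla U(x)=\mathbb E[\eta_0\nabla u(y)]$. Hence

$$\dot U(x)=\mathbb E\Big[\nabla u(y)\cdot\frac{\eta_0}{\xi_0}F(x)\Big],\qquad\text{where}\quad\Big|\frac{\eta_0}{\xi_0}F(x)-F(y)\Big|\le3|\xi-\eta|.$$

For almost every $y\in B_3$ we also have

$$|\nabla u(y)\cdot F(y)-u_1(x)|\le\mathsf pK^\chi|x-y|.$$

For $y\in\Omega$ this is the Lipschitz bound on $u_1$. For $y\notin\Omega$, the left side is at most $\mathsf pK^\chi$ and $|x-y|\ge\sigma/2$. Taking expectations,

$$|U-u|+|\dot U-u_1|\le\mathsf pK^\chi h\quad\text{on }B_1.\tag{5}$$

**Step 5: conclusion.** By (4) and (5), we can choose $h=1/(\mathsf pK^\chi)$ so that the polynomial matrix

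$$S=-(U^2R+2U\dot UP)+N(|x|^2I-xx^T)$$

satisfies $\frac14I\preceq S\preceq\mathsf pI$ on $M$. Set

$$V=|x|^2+16\,QU^2,\qquad H=16S-A(x)-A(x)^T-I.$$

Then $-\dot V-|x|^2=x^THx$ identically, and $I\preceq H\preceq\mathsf pI$ on $M$. So $V$ is an SOS Lyapunov function of degree at most $n\mathsf pK^\chi$.

If $M=B_1$, apply Lemma 6 to $H$, whose degree is at most $\deg V+q$. ∎

## 4. Proof of Theorem 2

Put

$$\tau=\chi\log K,\qquad\ell=32e^8\tau^2e^{-\tau},\qquad\epsilon=\ell/\tau .$$

Take $\tau$ large enough that $\tau\ge10$ and $\ell\le1/200$. Let $d=\lfloor(n-1)/(12\ell)\rfloor$. It suffices to exclude decreasing polynomials of degree at most $d$.

**A linear relation.** Let $X=\{x_1,\dots,x_N\}$ be a maximal $2\ell$-separated subset of the unit sphere. The balls of radius $2\ell$ about these points cover the sphere. Projecting onto a hyperplane and comparing volumes gives $N\ge(2\ell)^{-(n-1)}$.

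The restrictions to the sphere of polynomials of degree at most $d$ form a space of dimension at most

$$2\binom{d+n-1}{n-1}\le\Big(2e\Big(1+\frac1{12\ell}\Big)\Big)^{n-1}<N .$$

Choose skew-symmetric matrices $J_i$ with $\|J_i\|=|J_ix_i|=1$. The $N$ functionals $V\mapsto\nabla V(x_i)\cdot J_ix_i$ depend only on the restriction of $V$ to the sphere, so they are linearly dependent. After changing the signs of some $J_i$, there are $c_i\ge0$, not all zero, with

$$\sum_ic_i\,\nabla V(x_i)\cdot J_ix_i=0\qquad\text{whenever }\deg V\le d.\tag{6}$$

So any field that equals a positive multiple of $J_ix_i$ at each $x_i$ has no decreasing polynomial of degree at most $d$. We construct such a field satisfying (1).

**A Lipschitz model.** Write $\hat x=x/|x|$, and let

$$F(x)=-\min\{|x|,\,1+\epsilon-|x|\}\,\hat x+\epsilon\sum_i\Big(1-\frac{|x-x_i|}\ell\Big)_+(\hat x+J_ix).$$

The first term is $1$-Lipschitz. The summands, including the factor $\epsilon$, are $(3/\tau)$-Lipschitz, and their supports have disjoint interiors. Hence $F$ is $(1+3/\tau)$-Lipschitz. Moreover

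$$F(x_i)=\epsilon J_ix_i,\qquad F=-x\ \text{ on }B_{1/2},\qquad x\cdot F\le-|x|^2/3\ \text{ on }B_{3/4}.$$

Along a trajectory in $B_1$, put $\delta=1-|x|$ and $\rho=\operatorname{dist}(x,X)$. While $\delta\le1/4$,

$$\dot\delta=\delta+\epsilon\min\{1,\rho/\ell\}.\tag{7}$$

In particular $|x|$ is nonincreasing.

Within distance $\epsilon/4$ of $x_i$, the velocity differs from $\epsilon J_ix_i$ by at most $\epsilon/2$. A trajectory therefore cannot remain in that open ball throughout $[0,1]$. So $\rho(t_0)\ge\epsilon/4$ for some $t_0\le1$. The speed in these balls is at most $2\epsilon$, so $\rho\ge\epsilon/8$ on $[t_0,t_0+1/16]$. By (7),

$$\delta(2)\ge\frac{\epsilon}{128\tau}=\frac14e^{8-\tau}.$$

Since $\dot\delta\ge\delta$ until $\delta=1/4$, every trajectory from $B_1$ is in $B_{3/4}$ by time $\tau-6$.

**Polynomial approximation.** Mollify $F$ with a radial kernel, approximate the result by a polynomial in $C^2(B_{4K})$, and correct the values on $X\cup\{0\}$ using fixed interpolation polynomials. As the approximations improve, we obtain polynomial fields $\tilde F$ that

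- agree with $F$ on $X\cup\{0\}$;
- converge to $F$ uniformly on $B_{4K}$ and in $C^2(B_{1/4})$;
- eventually satisfy $\|D\tilde F\|\le1+4/\tau$ on $B_{4K}$.

For a sufficiently close approximation, $x\cdot\tilde F\le-|x|^2/4$ on $B_{3/4}$. By Gronwall's inequality we may also assume that every trajectory from $B_1$ enters $B_{3/4}$ by time $\tau-5$, and that its norm never exceeds $e^{1/\chi}$ times its initial norm.

Let $f=\tilde F/(1+4/\tau)$. Then $\|Df\|\le1$ on $B_{4K}$. Since $(1+4/\tau)(\tau-5)\le\tau-1$ and $\chi\ge8$,

$$|\phi_tx|\le e^{1/\chi}e^{-(t-\tau+1)_+/8}|x|\le Ke^{-t/\chi}|x|\qquad(x\in B_1).$$

On $B_{1/4}$ we have $\|Df(x)-Df(0)\|\le|x|$ by $C^2$ closeness. On the rest of $B_1$ this norm is at most $2\le8|x|$. So $f$ is $8$-regular, and (6) completes the proof. ∎

## 5. Proof of Theorem 3

We construct fields indexed by a large parameter $T$ that satisfy, on a fixed ball,

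$$\|Df\|\le L_0,\qquad|\phi_tx|\le\sqrt K\,e^{-\nu(t-C_0T)_+}|x|,\tag{8}$$

and whose decreasing polynomials have degree at least $e^{T/3}/54$. Here $L_0,\nu,C_0$ are independent of $T$.

This suffices. Given $\chi\ge L_0/\nu$, take $\lambda=L_0/\chi$ and $T=\chi\log K/(2C_0L_0)$. Then (8) gives $|\phi_tx|\le Ke^{-\lambda t}|x|$, and we rescale to obtain (1). For all $K\ge2$ we can use the family built for $K=2$. To raise the dimension, append equations $\dot x_j=-\lambda x_j$.

### 5.1 The planar field

The mechanism is delayed loss of stability, as for the canards in [7]. As in [2], we use a slowly reversing flow and compare $V$ on two curves. Our obstruction comes from Markov's inequality rather than from counting zeros. It needs no chaotic dynamics, which is why it works in the plane.

Fix $0<a\le1/2000$ so small that

$$K_0:=\sqrt{\frac{1+20a}{1-20a}}\le K^{1/4}.$$

Let $J$ be rotation by $\pi/2$. Put $y=(|x|^2-1)/a$, $\kappa=1/100$ and $\epsilon=e^{-3T/2}$. Consider the degree-nine field

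$$f(x)=\frac1TJx+\frac a2\Big[x_1(1-y^2)-\kappa(1-y^2)^2-\epsilon\Big]x,$$

with verification ball $B_2$. Its coefficients are bounded independently of $T\geq1$. With polar angle $\theta$ and $s=|x|^2=1+ay$,

$$\dot\theta=1/T,\qquad\dot y=s^{3/2}\cos\theta\,(1-y^2)-\kappa s(1-y^2)^2-s\epsilon.\tag{9}$$

**Decay.** For $|y|\ge20$ the bracket in $f$ is at most $-1$, so $|x|$ decays at rate at least $a/2$. A trajectory therefore passes through the annulus $|y|\le20$ at most once. In the annulus, $|x|$ varies by a factor of at most $K_0$, and $|s-1|\le0.01$. The sets $\{y\le1\}$ and $\{y\le-1\}$ are forward invariant.

Split time into half-turns of length $\pi T$ on which $\cos\theta$ has constant sign. The *middle* of a half-turn omits its first and last unit of time. For a trajectory in the annulus and large $T$, the integral of $s^{3/2}|\cos\theta|$ over a middle is at least $1.9T$.

Suppose a trajectory stays in the annulus for three consecutive half-turns, with signs $+,-,+$. In each case below all three terms of $\dot y$ are nonpositive, so $\dot y\le-\epsilon/2$.

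1. Suppose $y>1$ throughout the first half-turn. The middle reduces $y-1$ to at most $19e^{-3.8T}<\epsilon/2$, and the last unit of time gives a contradiction. So $y\le1$ at the end.
2. Suppose $y>-1$ throughout the second. After one unit of time, $y\le1-\epsilon/2$, so $\operatorname{artanh}y\le0.75T+1$. The middle lowers $\operatorname{artanh}y$ by at least $1.9T$, giving $y+1\le2e^{-2T}<\epsilon/2$. The last unit gives a contradiction. So $y\le-1$ at the end.
3. After one unit of the third half-turn, $-1-y\ge\epsilon/2$. The middle multiplies this quantity by at least $e^{3.8T}$, which takes the trajectory out of the annulus.

Thus every trajectory spends time at most $5\pi T$ in the annulus, and

$$|\phi_tx|\le K_0\,e^{-\frac a2(t-5\pi T)_+}|x|\qquad(x\in\mathbb R^2).\tag{10}$$

This proves (8). The ball $B_2$ is forward invariant because $y>20$ on its boundary.

**Contraction in both time directions.** Put $\delta=1-\tanh(T/3)$, so that $e^{-2T/3}\le\delta\le2e^{-2T/3}$. Let

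$$I=[-1+\delta,1-\delta],\qquad I_\pm=[\pm1-\delta,\pm1+\delta].$$

*Claim.* A trajectory starting at $\theta=\pi/2$ with $y\in I$ has $y\in I_-$ at both times $\pm\pi T$. A trajectory starting at $\theta=-\pi/2$ with $y\in I$ has $y\in I_+$ at both times $\pm\pi T$. In between, $|y|\le1+\delta$.

To prove this, put $z=y$ in the first case and $z=-y$ in the second, and reverse time when necessary. In all four situations, (9) becomes

$$\dot z=-s^{3/2}\sin(t/T)(1-z^2)\pm s\big[\kappa(1-z^2)^2+\epsilon\big],\qquad0\le t\le\pi T.$$

Let $\bar z=\tanh\bar u$, where

$$\bar u(t)=\frac T3+\int_0^t\Big(4\kappa-\frac12\sin\frac{t'}T\Big)dt'.$$

We have $|\bar u|\le2T/3$, so $1-\bar z^2\ge e^{-4T/3}$. Whenever $z=\bar z$ and $T$ is large,

$$\dot z\le(1-\bar z^2)\Big(-\frac12\sin\frac tT+2\kappa+2\epsilon e^{4T/3}\Big)<\dot{\bar z}.$$

Since $z(0)\le\bar z(0)$, it follows that $z\le\bar z$ throughout. As $\bar u(\pi T)\le-T/3$, we get $z(\pi T)\le-1+\delta$.

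When $-1-\delta\le z\le-1$, we have $\dot z\ge-\delta^2-2\epsilon$. Since $\pi T(\delta^2+2\epsilon)<\delta$ for large $T$, the solution stays above $-1-\delta$. This proves the claim.

**The degree bound.** Let $V$ be decreasing on $B_2$, of degree $d$. Let $v_\pm(y)$ be its restrictions to the rays $\theta=\pm\pi/2$.

By the claim, every value of $v_+$ on $I$ lies strictly between two values of $v_-$ on $I_-$. Likewise, every value of $v_-$ on $I$ lies strictly between two values of $v_+$ on $I_+$. Writing $\operatorname{osc}=\max-\min$, we obtain

$$\operatorname{osc}_Iv_+<\operatorname{osc}_{I_-}v_-,\qquad\operatorname{osc}_Iv_-<\operatorname{osc}_{I_+}v_+.\tag{11}$$

Each $v_\pm$ is a polynomial of degree at most $d$ in the radius $\sqrt{1+ay}$. Rescale the radius affinely so that $I$ becomes $[-1,1]$. Then $I_\pm$ become adjacent intervals of length at most $8\delta$. Apply the first inequality of (2) to $v_\pm$ minus its midrange on $I$, and the second to its derivative. This gives

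$$\operatorname{osc}_{I_\pm}v_\pm\le4d^2\delta\,e^{8d^2\delta}\operatorname{osc}_Iv_\pm .$$

If $d^2\delta\le1/16$, the factor on the right is less than $1$, contradicting (11). Hence

$$d>\tfrac14\delta^{-1/2}\ge e^{T/3}/6.$$

This proves (a). The argument used $\dot V<0$ only on the annulus.

### 5.2 The quadratic field

We use monomial quadratization with stabilizing terms (compare [8]).

Replace the planar field by $f(8x)/8$, still denoted $f$. Its annulus is now $\rho_1\le|x|\le K_0\rho_1$, with $\rho_1$ close to $1/8$.

Introduce $52$ variables $z_\alpha$, indexed by $\alpha\in\mathbb N^2$ with $2\le|\alpha|\le9$. For a small $\gamma>0$ put $Z_\alpha=z_\alpha/\gamma$. For the unit multi-indices put $Z_{\mathbf 1_i}=x_i$. Let $\hat f$ be the linear map obtained from $f$ by replacing each monomial $x^\alpha$ by $Z_\alpha$. For each $\alpha$ choose $j=j(\alpha)$ with $\alpha_j>0$. The system

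$$\dot x=\hat f,\qquad\dot Z_\alpha=\sum_{i:\,\alpha_i>0}\alpha_iZ_{\alpha-\mathbf 1_i}\hat f_i-\Gamma\,(Z_\alpha-x_jZ_{\alpha-\mathbf 1_j})$$

is quadratic in $(x,z)\in\mathbb R^{54}$. We verify (8) on $B_{1/4}$, choosing first $\gamma$ small and then $\Gamma$ large, both independently of $T$.

Put $v_\alpha=z_\alpha-\gamma x^\alpha$, with $v_{\mathbf 1_i}=0$. In the region $|x|\le1/2$, $|v|\le1$, the norms of $(x,z)$ and $(x,v)$ agree up to a factor $1+O(\gamma)$. In this region,

$$\dot x=f(x)+O_\gamma(|v|),\qquad\dot v_\alpha=-\Gamma(v_\alpha-x_jv_{\alpha-\mathbf 1_j})+O_\gamma(|v|),$$

with constants independent of $T$ and $\Gamma$. The linear map $v\mapsto(x_jv_{\alpha-\mathbf 1_j})_\alpha$ has norm at most $|x|\le1/2$. So for large $\Gamma$, as long as the trajectory stays in the region,

$$\frac d{dt}|v|\le-\frac\Gamma4|v|,\qquad\int|\dot x-f(x)|\,dt\le\Delta:=\gamma|v(0)|.$$

Outside the annulus, $x\cdot f\le0$. Until $x$ meets the annulus we therefore have $|x|\le|x(0)|+\Delta$. If it does meet the annulus, then $\rho_1\le|x(0)|+\Delta$, and afterwards $|x|\le K_0\rho_1+\Delta$. In all cases

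$$|x(t)|\le K_0(|x(0)|+\Delta)+\Delta .$$

For small $\gamma$, trajectories from $B_{1/4}$ thus stay in the region. Their overshoot is at most $K_0(1+O(\gamma))\le\sqrt K$.

After time $T$ we have $|v|\le e^{-\Gamma T/4}$. By (10), the exact planar trajectory from $x(T)$ lies in $B_{\rho_1/2}$ after a further time $C_1T$, where $C_1$ is independent of $T$ and $\Gamma$. By Gronwall's inequality, $x$ deviates from it by at most $C_2e^{C_2T-\Gamma T/4}$, where $C_2$ is also independent of $T$ and $\Gamma$. So for large $\Gamma$ and $T$, we have $|(x,v)|<\rho_1$ at time $(1+C_1)T$. In that ball, for large $\Gamma$,

$$\frac12\frac d{dt}|(x,v)|^2\le-\frac a2|x|^2+O_\gamma(|x||v|)-\frac\Gamma4|v|^2\le-\frac a4|(x,v)|^2 .$$

This proves (8).

The graph $v=0$ is invariant and carries the planar dynamics. Its part over the annulus lies in $B_{1/4}$. A decreasing polynomial of degree $d$ restricts to a planar polynomial of degree at most $9d$ that decreases on the annulus. By Section 5.1, $d\ge e^{T/3}/54$. ∎

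## 6. Proof of Theorem 4

In [1] the Picard iteration is restarted on each of $N$ time intervals, at a total cost of $Nk$ iterations. We instead run a single iteration whose time horizon advances at each step.

Put $t_k=k/3$ and define

$$y_0(t,x)=x,\qquad y_{k+1}(t,x)=x+\int_0^{\min\{t,t_{k+1}\}}f(y_k(t',x))\,dt'.$$

Then $y_k$ is a polynomial in $x$ of degree at most $q^k$, and $y_k(t,0)=0$. Define the defect and its integral by

$$r_k=D_xy_k\,f(x)-\partial_ty_k,\qquad R_k(t)=\int_0^t|r_k|\,dt'.$$

We claim that for $x\in M$ and all $t\ge0$, with $E=K|x|$,

$$|y_k|\le2E,\qquad|y_k-\phi_tx|\le Ee^{3t-k-1},\qquad R_k(t)\le8Ee^{3t-k}.\tag{12}$$

Since $|\partial_t\phi_tx|\le E$ and $r_0=f(x)$, the claim holds for $k=0$. Assume it holds for $k$.

For $t\le t_{k+1}$, integrating the second bound gives

$$|y_{k+1}-\phi_tx|\le\tfrac13Ee^{3t-k-1}\le E/3.$$

For $t=t_{k+1}+u$ with $u>0$, the iterate $y_{k+1}$ is constant in $t$, so the error is at most $E(\frac13+u)\le Ee^{3u-1}$. This proves the first two bounds for $k+1$.

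For $t<t_{k+1}$ we have

$$\partial_ty_{k+1}=f(y_k)=f(x)+\int_0^tDf(y_k)\,\partial_ty_k\,dt'.$$

Hence $r_{k+1}=\int_0^tDf(y_k)\,r_k\,dt'$, as in [1]. So $|r_{k+1}|\le R_k$, and $R_{k+1}(t)\le8Ee^{3t-k-1}$ on this interval. For $t=t_{k+1}+u$,

$$|r_{k+1}|\le R_k(t_{k+1})+|f(y_k(t_{k+1},x))|\le(8e+2)E\le24E .$$

Therefore $R_{k+1}(t)\le8E(1+3u)\le8Ee^{3u}$. This proves (12).

Now take

$$T=\chi\log K+1,\qquad k=\lceil3T+\log(100K^2\chi)\rceil,\qquad\eta=e^{3T-k}\le\frac1{100K^2\chi}.$$

The polynomial $W=\int_0^T|y_k|^2dt$ is SOS. By (12), on $M$,

$$\dot W=|y_k(T,x)|^2-|x|^2+2\int_0^Ty_k\cdot r_k\,dt\le\big[(e^{-1/\chi}+K\eta)^2-1+32K^2\eta\big]|x|^2 .$$

The bracket is at most $e^{-2/\chi}-1+0.35/\chi\le-1/(2\chi)$. Hence $V=|x|^2+6\chi W$ is an SOS Lyapunov function. Its degree is at most $2q^k$, and $k\le3\chi\log K+\log(K^2\chi)+9$. ∎
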